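\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Ext}{Ext}
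\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\V}{V}

\begin{document}

\title{Murphy's Law For Quot Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Fix an integer $r \geqslant 2$. We prove that the Quot schemes of the trivial bundle of rank $r$ on $\PP^n$ exhibit every singularity type if and only if $n \geqslant 3$. This holds over the integers and over every field, and it includes the nonreduced structure. In characteristic zero, every singularity type also occurs for each vector bundle of rank at least two on each smooth projective variety of dimension at least three. The same method establishes Murphy's law for the flag Hilbert scheme of smooth curves on smooth surfaces in $\PP^3$. On $\PP^2$, by contrast, every irreducible component is stably rational, is defined over the prime field, and lifts to characteristic zero.
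\end{abstract}

\maketitle

\section{Overview}

\noindent
The Quot scheme $\Quot^q(\cO_{\PP^n}^r)$, constructed in \cite{Gro61}, is always smooth when $n=1$, by \cite{Str87}, and when $(n,r)=(2,1)$, by \cite{Fog68}. The complete list of smooth cases appears in \cite[Theorem~1.1]{SSS26}, and \cite[Theorem~E]{Ram26} extends it to all split bundles. These classifications show that singularities are the rule, but they do not say which singularities occur. At the other extreme, \cite[Theorem~1.1]{Vak06} shows that the Hilbert scheme of surfaces in $\PP^4$ satisfies \emph{Murphy's law}: up to smooth morphisms, it contains every singularity of finite type over $\ZZ$. This article locates the dimension in which Quot schemes start to obey that law.

Our main theorem uses the indexing from \cite[Proposition~2.8]{SSS26}. The Hilbert polynomial of a quotient of $\cO_{\PP^n}^r$ having rank $s<r$ is
\[
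  q(t) = s\binom{t+n}{n} + \sum_{i=1}^{e} \binom{t+\lambda_i-i}{\lambda_i-1}
\]
for a unique integer partition $\lambda = (\lambda_1, \dotsc, \lambda_e)$ with parts of size at most $n$. We fix $n$, $r$, and $s$, and let $\lambda$ vary.

\begin{theorem}
  \label{t:main}
  Work over $\ZZ$ or over any field. For integers $n \geqslant 1$ and $r > s \geqslant 0$, let $Q$ be the disjoint union of the schemes $\Quot^q(\cO_{\PP^n}^r)$ that parametrize quotients of rank $s$.
  \begin{itemize}
  \item If $n=3$ and $r \geqslant s+2$, or if $n \geqslant 4$, then $Q$ satisfies Murphy's law. The integer partitions with $\lambda_1=2$ already suffice.
  \item If $n \leqslant 2$, then $Q$ does not satisfy Murphy's law.
  \end{itemize}
\end{theorem}

\noindent
In particular, every singularity type occurs among the one-dimensional quotients of the single bundle $\cO_{\PP^3}^2$.

\subsection*{Comparison with Hilbert schemes}
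Theorem~\ref{t:main} omits exactly one case, namely $n=3$ and $r=s+1$. There the kernel has rank one, and the singularities are those of the Hilbert scheme of $\PP^3$; see \cite[\S2]{Ram26}. Whether space curves satisfy Murphy's law is a question raised in \cite[\S2]{Vak06}, and we do not settle it. We do prove that the law holds once a single surface containing the curve is included in the data. By Theorem~\ref{t:flag}, every singularity type occurs on the flag Hilbert scheme of pairs $C \subset \Sigma \subset \PP^3$ in which $C$ is a smooth connected curve and $\Sigma$ is a smooth surface. Such pairs underlie the nonreduced component in \cite{Mum62} and its generalizations; see \cite{KO15}.

\subsection*{Geometry on either side of the threshold}
The first part of Theorem~\ref{t:main} depends neither on projective space nor on the triviality of the bundle. Theorem~\ref{t:general} proves Murphy's law for the Quot schemes of \emph{any} vector bundle of rank at least two on \emph{any} smooth projective variety of dimension at least three whose Picard scheme is smooth. The hypothesis on the Picard scheme is automatic in characteristic zero, and it holds over $\ZZ$ for Grassmannians and smooth projective toric varieties. These are the settings that \cite[\S1]{SSS26} singles out as unexplored.

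The second part comes from a structure theorem. For any split bundle on $\PP^2$, Theorem~\ref{t:plane} shows that each irreducible component of each Quot scheme is stably rational and defined over the prime field, and that each point lifts to characteristic zero. Planar Quot schemes can nonetheless be generically nonreduced; see Example~\ref{e:quintic}.

\subsection*{Earlier work and methods}
The closest results are in \cite{Vak06}, which treats surfaces in $\PP^4$ and curves in projective spaces of unbounded dimension, and in \cite{Jel20}, which treats points in $\AA^{16}$ up to retraction. Like \cite{Vak06}, we start from the Mn\"ev--Sturmfels theorem on configurations of points and lines, in the form proved in \cite{LV13}.

We place a configuration inside a net of divisors on the projective bundle $\PP(\cE)$. A point becomes a divisor, and a line becomes the base locus of a pencil. Each of these subvarieties is then replaced by a curve of large degree lying on it, and each incidence by a set of nodes that cannot be smoothed. Remembering a variety through a curve of large degree is an idea from \cite{FP96}, and detecting the smoothing of a node through poles of normal vector fields is standard; see \cite{HH85}. The passage to smooth space curves adapts techniques from \cite{Rao79} and \cite{MDP90}. On the plane, we combine two-term resolutions of vector bundles, as in \cite{BS92}, with the irreducibility of Quot schemes of points, as in \cite{EL99}.

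\section{Singularity Types And Configurations}

\noindent
This section fixes our conventions and records the form of the Mn\"ev--Sturmfels theorem that we need. Throughout, the base ring $\Lambda$ is either $\ZZ$ or a field, and $\kk$ is an algebraically closed field over $\Lambda$. We write $\Quot(\cE)$ and $\Hilb(W)$ for the disjoint unions over all Hilbert polynomials.

\subsection*{Murphy's law}
Two pointed schemes, locally of finite type over $\Lambda$, have the same \emph{singularity type} if a third pointed scheme admits smooth $\Lambda$-morphisms to both. Fibre products show that this is an equivalence relation. It extends to algebraic stacks by means of smooth charts. The type at a $\kk$-point is the type at its image. A $\Lambda$-scheme \emph{satisfies Murphy's law} if, for every scheme $Y$ of finite type over $\ZZ$ and every point $y \in Y_\Lambda$, it has a point with the same type as $(Y_\Lambda,y)$.

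\subsection*{Infinitesimal lifting}
A \emph{small extension} is a surjection $A' \to A$ of Artinian local $\Lambda$-algebras with residue field $\kk$ whose kernel $\varepsilon A'$ is isomorphic to $\kk$. We prove that a morphism is smooth at a $\kk$-point by checking the lifting criterion for small extensions. Deformations and lifts are always flat. When the lifts of a closed subscheme along $A' \to A$ exist, they form a torsor under the global sections of the normal sheaf of its closed fibre. We also use the following standard facts, often without comment.

\begin{lemma}
  \label{l:lift}
  Let $\cF'$ and $\cG'$ be $A'$-flat coherent sheaves on a flat projective $A'$-scheme. Write $\cF_A, \cG_A$ for their restrictions over $A$ and $\cF, \cG$ for their closed fibres.
  \begin{enumerate}
  \item[(a)] If $\Ext^{i+1}(\cF,\cG)=0$, then $\Ext^i(\cF',\cG') \to \Ext^i(\cF_A,\cG_A)$ is surjective. If $H^i(\cG)=0$, then $H^i(\cG')=0$.
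  \item[(b)] A map $\cF' \to \cG'$ that is injective on the closed fibre is injective and has a flat cokernel.
  \item[(c)] Suppose that $\cF' \to \cG'$ is surjective and that the kernel of $\cF \to \cG$ has vanishing $H^1$. Any sections of $\cG'$ and $\cF_A$ having the same image in $\cG_A$ come from a common section of $\cF'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (a) follows from the exact sequence $0 \to \cG \to \cG' \to \cG_A \to 0$ and induction on the length of $A'$. Part (b) is the local criterion for flatness. For (c), part (a) lets us lift the section of $\cG'$ to $\cF'$. Its discrepancy over $A$ is a section of the kernel, which also lifts by (a).
\end{proof}

\subsection*{Points and lines}
Set $V \coloneqq \Lambda^3$. A \emph{configuration} consists of finitely many distinct one-dimensional subspaces $p_i \subset V_\kk$, called its points, and finitely many distinct two-dimensional subspaces $\ell_j \subset V_\kk$, called its lines. Write $i \sim j$ when $p_i \subset \ell_j$. The \emph{incidence scheme} $\Inc$ parametrizes tuples of subbundles of $V$, with the same indices and ranks, that satisfy the containments $i \sim j$. The configuration itself is a $\kk$-point of $\Inc$.

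\begin{proposition}
  \label{p:mnev}
  For every scheme $Y$ of finite type over $\ZZ$ and every $y \in Y_\Lambda$, there is a configuration, over some $\kk$, at which $\Inc$ has the type of $(Y_\Lambda,y)$ and such that
  \begin{enumerate}
  \item[(M1)] every point lies on a line, and every line contains at least three of the points,
  \item[(M2)] any two lines meet in one of the points, and
  \item[(M3)] some three of the lines are not concurrent.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By \cite[Theorem~1.3]{LV13} and base change, this type occurs on a scheme that parametrizes distinct points and distinct lines with prescribed incidences and nonincidences, where four points are fixed as the standard frame, every line contains at least three points, and (M2) holds. Releasing the frame multiplies this scheme by $\operatorname{PGL}_3$. Distinctness and nonincidence are open conditions, and forgetting the points that lie on no line is a smooth morphism. This gives (M1) and (M2).

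  If (M3) fails, then $\Inc$ is a tower of projective bundles, so it is smooth over $\Lambda$. In that case, use instead a triangle with one additional point on each side.
\end{proof}

\section{Nodal Curves From Configurations}
\label{s:curve}

\noindent
In this section, we convert a configuration satisfying (M1)--(M3) into a nodal curve. Let $X$ be a smooth projective $\Lambda$-scheme with geometrically connected fibres of dimension $n \geqslant 3$. Let $\cE$ be a vector bundle of rank $r$ on $X$, and let $\pi \colon W \coloneqq \PP(\cE) \to X$ be the bundle of rank-one quotients. We assume that
\[
  N \coloneqq n+r-1 \geqslant 4 \, .
\]
By Serre vanishing and duality, there is a very ample line bundle $\cO(1)$ on $W$ such that
\begin{equation}
  \label{e:van}
  H^i\bigl(W_\kk, \cO(t)\bigr)=0 \qquad \text{for all $0<i<N$ and all $t \neq 0$.}
\end{equation}
A divisor \emph{of degree $d$} is a member of $|\cO(d)|$. In the rest of this section, all schemes are over $\kk$.

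We begin with a computation on complete intersections.

\begin{lemma}
  \label{l:kos}
  Let $D_1, \dotsc, D_c$ be divisors of positive degrees $d_1, \dotsc, d_c$ whose intersection $Z$ has codimension $c \leqslant N-1$. For $J \subseteq \{1,\dotsc,c\}$, set $d_J \coloneqq \sum_{a \in J} d_a$ and $Z_J \coloneqq \bigcap_{a \in J} D_a$. Fix a subset $I$. The restriction map $H^0\bigl(Z_I,\cO(t)\bigr) \to H^0\bigl(Z,\cO(t)\bigr)$ is surjective if $t \neq d_J$ for every $J \not\subseteq I$. It is bijective if $t<d_a$ for every $a \notin I$.
\end{lemma}

\begin{proof}
  Since the divisors are ample, every $Z_J$ has codimension $|J|$. The Koszul complex of $Z_I$ and \eqref{e:van} show that $H^i\bigl(Z_I,\cO(u)\bigr)=0$ in two situations: when $0<i<\dim Z_I$ and $u \neq d_J$ for every $J \subseteq I$, and when $0 \leqslant i<\dim Z_I$ and $u<0$.

  Now use the Koszul complex of $Z$ in $Z_I$. The restriction map is surjective if $H^{|J|}\bigl(Z_I,\cO(t-d_J)\bigr)=0$ for every nonempty $J$ disjoint from $I$. It is injective if $H^{|J|-1}\bigl(Z_I,\cO(t-d_J)\bigr)=0$ for these $J$. As $|J|<\dim Z_I$, both assertions follow.
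\end{proof}

Choose a general linear map $f \colon V_\kk \to H^0\bigl(W,\cO(1)\bigr)$, and consider the zero schemes
\[
  \Sigma_i \coloneqq \V\bigl(f(p_i)\bigr) \qquad \text{and} \qquad \Pi_j \coloneqq \V\bigl(f(\ell_j)\bigr) \, .
\]
By the Bertini theorem, these are smooth and irreducible of dimensions $N-1$ and $N-2$ respectively, and the base locus of $f$ has dimension $N-3$. When $i \sim j$, we have $\Pi_j \subset \Sigma_i$.

Given an integer $e>3N$, set $e_a \coloneqq e+3a$ for $1 \leqslant a \leqslant N-2$. These numbers are spaced so that no $e_a$ is a sum of other entries in the list $1,1,e_1,\dotsc,e_{N-2}$.

\begin{proposition}
  \label{p:curve}
  There exist pairwise disjoint finite sets $\Omega_{ij} \subset \Pi_j$ indexed by the pairs $i \sim j$, an integer $e>3N$, and smooth complete intersection curves
  \[
    C_i = \Sigma_i \cap D_{i,1} \cap \dotsb \cap D_{i,N-2} \qquad \text{and} \qquad
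    B_j = \Pi_j \cap E_{j,1} \cap \dotsb \cap E_{j,N-3} \, ,
  \]
  where $D_{i,a}$ and $E_{j,a}$ are divisors of degree $e_a$, with the following properties.
  \begin{enumerate}
  \item[(a)] No nonzero element of $H^0\bigl(\Pi_j,\cO(1)\bigr)$ vanishes on $\Omega_{ij}$.
  \item[(b)] The set $\Omega \coloneqq \bigcup \Omega_{ij}$ imposes independent conditions on the global sections of each $\cO(e_a)$ and of $\omega_W(1+e_1+\dotsb+e_{N-3})$.
  \item[(c)] When $i \sim j$, we have $C_i \cap B_j=\Omega_{ij}$, and $T_wC_i \not\subset T_w\Pi_j$ for all $w \in \Omega_{ij}$. There are no other intersections among these curves.
  \item[(d)] The map $\pi$ restricts to a closed immersion on the nodal curve $\Gamma \coloneqq \bigcup C_i \cup \bigcup B_j$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Call the varieties $\Sigma_i$ and $\Pi_j$ \emph{carriers}. Let $R$ and $R'$ be carriers, possibly equal, of dimensions $\rho$ and $\rho'$. We claim that
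  \begin{align}
    \dim \{ (w,w') \in R \times R' \mid w \neq w', \ \pi(w)=\pi(w') \} &\leqslant \rho+\rho'-n \, , \label{e:pairs} \\
    \dim \{ \text{tangent directions to $R$ killed by $d\pi$} \} &\leqslant 2\rho-n-1 \, , \label{e:tan} \\
    \dim (R \cap R') &< \rho+\rho'-2 \quad \text{if $R \neq R'$.} \label{e:meet}
  \end{align}
  Indeed, the pairs of distinct points of $W$ in a common fibre form a family of dimension at most $2N-n$, and the vertical tangent directions form a family of dimension at most $2N-n-1$. Since $\cO(1)$ is very ample, requiring such a pair to lie in $R \times R'$ imposes $(N-\rho)+(N-\rho')$ conditions on $f$. Requiring such a direction to be tangent to $R$ at a point of $R$ imposes $2(N-\rho)$ conditions. This proves \eqref{e:pairs} and \eqref{e:tan} for general $f$. For \eqref{e:meet}, two distinct $\Pi_j$ meet in the base locus, and $N-3<2N-6$. Any other two distinct carriers meet in dimension at most $N-2<2N-5$. Both inequalities use $N \geqslant 4$.

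  Take $\Omega_{ij}$ to consist of $h^0\bigl(\Pi_j,\cO(1)\bigr)$ general points of $\Pi_j$, so (a) holds. By \eqref{e:pairs}, the points of $\Omega$ have distinct images in $X$. Moreover, for each $w \in \Omega$ and each carrier $R'$, we have
  \begin{equation}
    \label{e:fibre}
    \dim \bigl( R' \cap \pi^{-1}(\pi(w)) \bigr) \leqslant \max\{\rho'-n,0\} < \rho'-1 \, .
  \end{equation}

  Set $\Omega(\Sigma_i) \coloneqq \bigcup_j \Omega_{ij}$ and $\Omega(\Pi_j) \coloneqq \bigcup_i \Omega_{ij}$. For $e \gg 0$, property (b) holds. In addition, the sections of $\cO(e_a)$ vanishing on $\Omega(R)$ embed $W \setminus \Omega(R)$ and have arbitrary differentials along $\Omega(R)$. Cut each carrier $R$ by $\rho-1$ general divisors of the prescribed degrees through $\Omega(R)$, choosing these independently for different carriers. The resulting curve is smooth away from $\Omega(R)$ by the Bertini theorem. At $w \in \Omega(R)$, it is smooth with a general tangent direction in $T_wR$.

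  A point of $R \setminus \Omega(R)$ imposes $\rho-1$ conditions on these divisors, and a subscheme of length two in $R \setminus \Omega(R)$ imposes $2(\rho-1)$ conditions. Since $n \geqslant 3$, the bounds \eqref{e:pairs}--\eqref{e:fibre} have the following consequences for a general choice. The curves meet only at the prescribed points, the map $\pi$ is injective on $\Gamma$, and $d\pi$ is injective on the tangent spaces of $\Gamma \setminus \Omega$.

  Finally, let $w \in \Omega_{ij}$. The map $d\pi$ has rank at least $n-2 \geqslant 1$ on $T_w\Pi_j$ and rank at least $n-1 \geqslant 2$ on $T_w\Sigma_i$. Hence, the general directions $T_wB_j$ and $T_wC_i$ have independent images, and $T_wC_i \not\subset T_w\Pi_j$. This completes the proof of (c) and (d).
\end{proof}

Two properties of the curves $B_j$ drive the deformation theory. The first will preserve the nodes, and the second will preserve the incidences.

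\begin{corollary}
  \label{c:B}
  A rational section of $\cO(1)|_{B_j}$ that is regular outside $\Omega$ and has at most simple poles is regular everywhere. When $i \sim j$, no nonzero section of $\cO(1)|_{B_j}$ vanishes on $\Omega_{ij}$.
\end{corollary}

\begin{proof}
  By adjunction, $\omega_{B_j}(-1)$ is the restriction of $\omega_W(1+e_1+\dotsb+e_{N-3})$. By Proposition~\ref{p:curve}(b), it has a section that is nonzero at a chosen point of $\Omega \cap B_j$ and vanishes at the others. Multiplying by this section and applying the residue theorem shows that there is no pole at the chosen point.

  Lemma~\ref{l:kos} gives $H^0\bigl(\Pi_j,\cO(1)\bigr) \cong H^0\bigl(B_j,\cO(1)\bigr)$, so the second assertion follows from Proposition~\ref{p:curve}(a).
\end{proof}

\section{Deformations Of The Nodal Curve}

\noindent
This section shows that deforming $\Gamma$ amounts to deforming the configuration, and deduces Murphy's law for Quot schemes. We keep the notation of Section~\ref{s:curve}, but work again over $\Lambda$.

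We now assume that the Picard scheme of $X$ is smooth over $\Lambda$ along its identity section. This holds when $\Lambda$ is a field of characteristic zero, and whenever $H^2(\cO)$ vanishes on the fibres of $X$. Every deformation of $\cO(d)$ on $W$ is the tensor product of $\cO(d)$ with the pullback of a deformation of $\cO_X$, so it lifts along any small extension. By \eqref{e:van}, its sections also lift when $d>0$. Thus, \emph{divisors of positive degree on $W$ are unobstructed}.

Let $T$ be the $\Lambda$-scheme whose $S$-valued points consist of
\begin{enumerate}
\item[(T1)] an $S$-valued point $\bigl((p_i),(\ell_j)\bigr)$ of $\Inc$;
\item[(T2)] a relative effective Cartier divisor $D$ on $W_S$ and a map $f \colon V \otimes \cO \to \cO(D)$, which define the zero schemes $\Sigma_i$ and $\Pi_j$ as before;
\item[(T3)] for each $w \in \Omega_{ij}$, a section of $\Pi_j \to S$; and
\item[(T4)] relative effective Cartier divisors $D_{i,a}$ and $E_{j,a}$ that contain the sections indexed by $\Omega_{ij}$ whenever $i \sim j$.
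\end{enumerate}
The choices in Section~\ref{s:curve}, together with any divisor $D$ of degree $1$, determine a $\kk$-point $t_0$ of $T$.

\begin{lemma}
  \label{l:TInc}
  The projection $T \to \Inc$ is smooth at $t_0$.
\end{lemma}

\begin{proof}
  We lift the data in order. The divisor $D$ is unobstructed, and $f$ lifts by \eqref{e:van}. The sections in (T3) lift because the $\Pi_j$ are smooth. The divisors in (T4) are unobstructed, and Proposition~\ref{p:curve}(b) lets us correct their equations by multiples of $\varepsilon$ so that they vanish on the lifted sections.
\end{proof}

Over a neighbourhood of $t_0$, the formulas in Proposition~\ref{p:curve} define smooth families of curves $C_i$ and $B_j$. Taking the difference of values along each section gives a surjection
\[
  \bigoplus_i \cO_{C_i} \oplus \bigoplus_j \cO_{B_j} \longrightarrow \bigoplus_{w \in \Omega} \cO_w
\]
of flat sheaves, so its kernel is flat and commutes with base change. The structure sheaf of $W_T$ surjects onto this kernel at $t_0$, and hence near $t_0$. After shrinking $T$, we obtain a flat family of nodal curves and a morphism $T \to \Hilb(W)$ that sends $t_0$ to $\Gamma$.

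To show that this morphism is smooth, fix a small extension $A' \to A$ and a point $t \in T(A)$ over $t_0$. A subscript $A$ marks the objects attached to $t$. Let $\Gamma' \subset W_{A'}$ be a lift of $\Gamma_A$.

\begin{lemma}
  \label{l:nodes}
  The curve $\Gamma'$ contains lifts $C_i'$ and $B_j'$ of $C_{i,A}$ and $B_{j,A}$. For each $w \in \Omega_{ij}$, the section $w_A$ has a lift $w'$ that lies on both $C_i'$ and $B_j'$.
\end{lemma}

\begin{proof}
  Away from $\Omega$, the curve $\Gamma'$ is already a disjoint union of lifts of the components. Consider $w \in \Omega_{ij}$. Near $w$, the curve $\Gamma_A$ is obtained by gluing two smooth curves with distinct tangent directions along $w_A$. Hence, the ideal of $w_A$ has local generators $x,y,z_1,\dotsc,z_{N-2}$ such that
  \[
    B_{j,A}=\V(y,z) \, , \qquad C_{i,A}=\V(x,z) \, , \qquad \Gamma_A=\V(xy,z) \, ,
  \]
  where $z \coloneqq (z_1,\dotsc,z_{N-2})$. Lift these functions to $A'$. The curve $\Gamma'$ then has local equations
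  \[
    xy=\varepsilon(\tau_w+xu+yv) \qquad \text{and} \qquad z=\varepsilon\beta \, ,
  \]
  for some $\tau_w \in \kk$, some regular functions $u$ and $v$, and some tuple $\beta$ of regular functions.

  We claim that $\tau_w=0$. Lifting the divisors that cut out $B_{j,A}$ produces a lift of this curve. Its difference from $\Gamma'$ is a section $\nu$ of the normal bundle $\cN_{B_j/W}$ over $B_j \setminus \Omega$. Where $x$ is invertible, the equations of $\Gamma'$ become $y=\varepsilon(\tau_w/x+u)$ and $z=\varepsilon\beta$. It follows that $\nu$ has at most a simple pole at $w$, and the coefficient of $1/x$ is $\tau_w$ times a nonzero tangent vector to $C_i$. Project $\nu$ to
  \[
    \cN_{\Pi_j/W}|_{B_j} \cong \cO(1)|_{B_j} \oplus \cO(1)|_{B_j} \, .
  \]
  By Corollary~\ref{c:B}, the projection has no poles. Since $T_wC_i \not\subset T_w\Pi_j$, we conclude that $\tau_w=0$.

  The first equation of $\Gamma'$ now factors as $(x-\varepsilon v)(y-\varepsilon u)=0$. The two factors extend the lifts of the components across $w$, and they meet along the required section.
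\end{proof}

Having separated the components, we recover the configuration from them.

\begin{proposition}
  \label{p:hilb}
  The morphism $T \to \Hilb(W)$ is smooth at $t_0$. Consequently, the singularity type of $\Hilb(W)$ at $\Gamma$ is that of $\Inc$ at the configuration.
\end{proposition}

\begin{proof}
  We construct a point $t' \in T(A')$ that lifts $t$ and maps to $\Gamma'$.

  \emph{The divisors attached to points.} Choose arbitrary lifts of the divisors $\Sigma_{i,A}$, $D_{i,1,A}, \dotsc, D_{i,N-2,A}$. Their intersection differs from $C_i'$ by an element of
  \[
    H^0(\cN_{C_i/W}) = H^0\bigl(C_i,\cO(1)\bigr) \oplus \bigoplus_a H^0\bigl(C_i,\cO(e_a)\bigr) \, .
  \]
  By Lemma~\ref{l:kos} and the spacing of the degrees, each component of this element extends to a section of the normal bundle of the corresponding divisor. We may therefore correct the lifts so that $C_i'=\Sigma_i' \cap D_{i,1}' \cap \dotsb \cap D_{i,N-2}'$. Set $\cL_i \coloneqq \cO(\Sigma_i')$, and let $f_i \in H^0(\cL_i)$ be the equation of $\Sigma_i'$.

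  \emph{The base loci attached to lines.} When $i \sim j$, the section $f_i$ vanishes along $w'$ for every $w \in \Omega_{ij}$. Corollary~\ref{c:B} and Lemma~\ref{l:lift}(a) imply that $f_i$ vanishes on $B_j'$. Choose two indices $g,h \sim j$, and set $\Pi_j' \coloneqq \Sigma_g' \cap \Sigma_h'$. This is a lift of $\Pi_{j,A}$ that contains $B_j'$. The argument of the previous paragraph, applied to $H^0(\cN_{B_j/\Pi_j})=\bigoplus_a H^0\bigl(B_j,\cO(e_a)\bigr)$, gives lifts $E_{j,a}'$ such that $B_j'=\Pi_j' \cap E_{j,1}' \cap \dotsb \cap E_{j,N-3}'$.

  \emph{Collinearity.} Let $i \sim j$ be any third index. The sections $w'$ for $w \in \Omega_{ij}$ lie on $\Pi_j'$, so Proposition~\ref{p:curve}(a) and Lemma~\ref{l:lift}(a) show that $f_i$ vanishes on $\Pi_j'$. By \eqref{e:van}, we have $H^1(\cL_i \otimes \cL_g^{-1} \otimes \cL_h^{-1})=0$. The Koszul complex then yields
  \begin{equation}
    \label{e:col}
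    f_i = \alpha f_g + \gamma f_h \qquad \text{with $\alpha \in H^0(\cL_i \otimes \cL_g^{-1})$ and $\gamma \in H^0(\cL_i \otimes \cL_h^{-1})$.}
  \end{equation}
  On the closed fibre, $\alpha$ and $\gamma$ are nonzero constants, because $p_g$, $p_h$, and $p_i$ are distinct. Hence, they give isomorphisms $\cL_g \cong \cL_i \cong \cL_h$. By (M1) and (M2), all of the $\cL_i$ are isomorphic to a single line bundle $\cL$, which lifts $\cO(D_A)$.

  The $A'$-module $H \coloneqq H^0(\cL)$ is free, and it reduces to $H^0\bigl(\cO(D_A)\bigr)$. Each $f_i$ spans a rank-one summand $p_i' \subset H$ that lifts $f_A(p_{i,A})$. Equation~\eqref{e:col} now has coefficients in the units of $A'$. It shows that the $p_i'$ with $i \sim j$ lie in a rank-two summand $\ell_j'$, which is spanned by any two of them.

  \emph{Coplanarity.} By (M3), some three lines form a triangle, and by (M2) its vertices are points of the configuration. The corresponding three summands $p_i'$ span a rank-three summand $V' \subset H$, which contains the summands $\ell_j'$ attached to the sides. Every other line meets the sides in at least two distinct points of the configuration, so its summand also lies in $V'$. By (M1), every $p_i'$ lies in $V'$.

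  Since $V'$ lifts the image of $f_A$, we may lift $f_A$ to an isomorphism $f' \colon V_{A'} \to V'$. The preimages of the $p_i'$ and $\ell_j'$ give a point of $\Inc(A')$. Lifting the equation of $D_A$ to $H$ gives a divisor $D'$ with $\cO(D')=\cL$. Together with the sections $w'$ and the divisors $D_{i,a}'$ and $E_{j,a}'$, these data form a point $t' \in T(A')$ over $t$. Its nodal curve is contained in $\Gamma'$, and both are flat with closed fibre $\Gamma$, so they are equal. The last assertion follows from Lemma~\ref{l:TInc}.
\end{proof}

We now transfer this result from $W$ to $X$.

\begin{theorem}
  \label{t:general}
  Let $X$ be a smooth projective $\Lambda$-scheme with geometrically connected fibres of dimension $n \geqslant 3$, whose Picard scheme is smooth along the identity section. Let $\cE$ be a vector bundle on $X$ of rank $r \geqslant 1$, and assume that $r \geqslant 2$ if $n=3$. Then $\Quot(\cE)$ satisfies Murphy's law. Every singularity type occurs at a quotient that is a line bundle on a nodal curve in $X$.
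\end{theorem}

\begin{proof}
  Let $\pi^*\cE \to \mathcal{Q}$ be the tautological quotient on $W$. The subschemes $Z \subset W$ on which $\pi$ is a closed immersion form an open subscheme of $\Hilb(W)$. The quotients $\cE \to \cF$ for which $\cF$ is locally generated by one element form an open subscheme of $\Quot(\cE)$.

  We claim that the assignments $Z \mapsto \pi_*(\mathcal{Q}|_Z)$ and $\cF \mapsto \PP(\cF)$ are mutually inverse isomorphisms between these open subschemes. Indeed, over any base, such a sheaf $\cF$ has the local form $\cO/\cI$. Then $\PP(\cF)$ projects isomorphically onto $\V(\cI)$, and its tautological line bundle is $\cF$. In particular, both assignments preserve flatness. The theorem now follows from Propositions~\ref{p:mnev}, \ref{p:curve}(d), and \ref{p:hilb}.
\end{proof}

\section{Smooth Curves On Smooth Surfaces}

\noindent
The purpose of this section is to realize every singularity type by smooth subvarieties of $\PP^3$. The \emph{flag Hilbert scheme} parametrizes pairs $C \subset \Sigma$ of flat families of closed subschemes in $\PP^3$. We pass through the algebraic stack $\mathfrak{S}$ of pairs $(\cV,\sigma)$, where $\cV$ is a vector bundle on $\PP^3$ and $\sigma$ is a global section. We freely use that line bundles on $\PP^3$ have no $H^1$ or $H^2$.

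First, we recall why deformations of an ideal sheaf remain ideal sheaves.

\begin{lemma}
  \label{l:det}
  Let $Z \subset \PP^3_\kk$ be a curve. Every deformation $\cG$ of $\cI_Z(c)$ over an Artinian local ring $A$ is isomorphic to $\cI_{Z_A}(c)$ for a unique deformation $Z_A$ of $Z$. The isomorphism is unique up to a unit in $A$.
\end{lemma}

\begin{proof}
  The sheaf $\cG$ has a finite locally free resolution. Its determinant is a deformation of $\cO(c)$, so it is isomorphic to $\cO(c)$. Away from $Z$, the sheaf $\cG$ agrees with its determinant. Since $\cO$ has depth at least two along $Z$, it follows that $\Hom\bigl(\cG,\cO(c)\bigr) \cong H^0(\PP^3_A \setminus Z,\cO)=A$. A generator is injective on the closed fibre, so Lemma~\ref{l:lift}(b) applies.
\end{proof}

\begin{proposition}
  \label{p:section}
  Every singularity type occurs on $\mathfrak{S}$ at a pair $(\cV,\sigma)$ such that $\cV$ has rank at least four and $\sigma$ vanishes nowhere.
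\end{proposition}

\begin{proof}
  Apply Propositions~\ref{p:mnev} and \ref{p:hilb} with $W=X=\PP^4$. The secant lines and embedded tangent spaces of the nodal curve $\Gamma$ do not cover $\PP^4_\kk$. After a change of coordinates, the projection from $o \coloneqq [0:0:0:0:1]$ therefore embeds $\Gamma$ in $\PP^3$. The complement of $o$ is the total space of $\cO_{\PP^3}(1)$. Hence, an open neighbourhood $H$ of $\Gamma$ in $\Hilb(\PP^4)$ parametrizes the pairs $(Z,\zeta)$ with $Z \subset \PP^3$ and $\zeta \in H^0\bigl(\cO_Z(1)\bigr)$. Let $(Z,\zeta)$ be the pair corresponding to $\Gamma$.

  Since $Z$ is a reduced curve, its ideal sheaf has local projective dimension at most one. For $m \gg 0$, finitely many global extension classes generate $\mathcal{E}xt^1\bigl(\cI_Z(1),\cO(m)\bigr)$. They define the first exact sequence below, in which $\cA \coloneqq \cO(m)^a$ and $\cM$ is a vector bundle. For $m' \gg 0$, generators of $\cM^\vee(m')$ define the second, in which $\cB \coloneqq \cO(m')^b$ and $\cV$ is a vector bundle of rank at least four:
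  \begin{equation}
    \label{e:two}
    0 \to \cA \to \cM \to \cI_Z(1) \to 0 \, , \qquad 0 \to \cM \to \cB \to \cV \to 0 \, .
  \end{equation}
  We have $H^1\bigl(\cI_Z(t)\bigr)=0$ for $t<0$. For $m' \gg 0$, we also have $H^1\bigl(\cM^\vee(m')\bigr)=H^2\bigl(\cM(-m')\bigr)=0$. Serre duality and \eqref{e:two} then give
  \begin{equation}
    \label{e:four}
    \Ext^2\bigl(\cI_Z(1),\cA\bigr)=\Ext^1(\cM,\cB)=0 \, , \qquad \Ext^1(\cB,\cV)=\Ext^1(\cA,\cM)=0 \, .
  \end{equation}

  Let $\cP$ be the cokernel of $\cM \to \cB \oplus \cO(1)$. It fits into the exact sequences
  \begin{equation}
    \label{e:push}
    0 \to \cO(1) \to \cP \to \cV \to 0 \, , \qquad 0 \to \cB/\cA \to \cP \to \cO_Z(1) \to 0 \, ,
  \end{equation}
  and both kernels have vanishing $H^1$. Lift $\zeta$ to a section of $\cP$, and let $\sigma$ be its image in $\cV$. The lift may be altered by any section of $\cB$. These sections generate $\cV$, whose rank exceeds three, so a general choice makes $\sigma$ vanish nowhere.

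  Let $\mathfrak{T}$ be the algebraic stack that parametrizes a subscheme $Z$, two exact sequences as in \eqref{e:two} with $\cA$ and $\cB$ fixed, and a section of $\cP$. The sequences \eqref{e:push} define morphisms $\mathfrak{T} \to H$ and $\mathfrak{T} \to \mathfrak{S}$. It suffices to show that both are smooth at our point.

  Given a lift of $(Z,\zeta)$ along a small extension, the first two vanishings in \eqref{e:four} let us lift the extension $\cM$ and then the map $\cM \to \cB$. Lemma~\ref{l:lift}(c) supplies the section of $\cP$.

  Given a lift of $(\cV,\sigma)$, the last two vanishings let us lift the map $\cB \to \cV$, whose kernel lifts $\cM$, and then the map $\cA \to \cM$. By Lemma~\ref{l:det}, the cokernel of the latter is the twisted ideal sheaf of a lift of $Z$. After rescaling by a unit, this identification lifts the given one. Again, Lemma~\ref{l:lift}(c) supplies the section of $\cP$.
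\end{proof}

Degeneracy loci now turn the bundle into a curve and the section into a surface.

\begin{theorem}
  \label{t:flag}
  Over $\ZZ$ or any field, the flag Hilbert scheme of pairs $C \subset \Sigma \subset \PP^3$, where $C$ is a smooth connected curve and $\Sigma$ is a smooth surface, satisfies Murphy's law.
\end{theorem}

\begin{proof}
  Let $(\cV,\sigma)$ be as in Proposition~\ref{p:section}, and let $\rho$ be the rank of $\cV$. For $l \gg 0$, choose a general map $g \colon \cO(-l)^{\rho-1} \to \cV$, and let $\overline{g}$ be its composition with $\cV \to \cV/\cO\sigma$.

  The global sections of $\cV(l)$ generate its first-order jets. It follows that $g$ and $\overline{g}$ are transverse to the rank strata, in every characteristic. Indeed, meeting a stratum of codimension $\kappa \leqslant 3$ nontransversally at a given point imposes $\kappa+(4-\kappa)=4$ conditions, and strata of larger codimension are avoided. The first two degeneracy strata have codimensions $2$ and $6$ for $g$, and codimensions $1$ and $4$ for $\overline{g}$. Thus, $g$ degenerates along a smooth curve $C$, and $\overline{g}$ degenerates along a smooth surface $\Sigma$.

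  The Hilbert--Burch theorem gives the exact sequence
  \begin{equation}
    \label{e:HB}
    0 \longrightarrow \cO(-l)^{\rho-1} \xrightarrow{\ g\ } \cV \longrightarrow \cI_C(c) \longrightarrow 0 \, ,
  \end{equation}
  where $c \coloneqq c_1(\cV)+l(\rho-1)$. The image of $\sigma$ is the equation of $\Sigma$. For $l \gg 0$, we have $H^0\bigl(\cV(-c)\bigr)=H^1\bigl(\cV(-c)\bigr)=0$, so $H^0(\cI_C)=H^1(\cI_C)=0$. Hence, $C$ is nonempty and connected.

  Let $\mathfrak{U}$ be the algebraic stack that parametrizes a subscheme $C$, an exact sequence as in \eqref{e:HB}, and a section of $\cV$ whose image in $\cI_C(c)$ is nonzero on every fibre. It maps to $\mathfrak{S}$ and to the flag Hilbert scheme, and we claim that both morphisms are smooth at our point.

  Given a lift of $(\cV,\sigma)$, the map $g$ lifts because $H^1\bigl(\cV(l)\bigr)=0$, and Lemma~\ref{l:det} identifies its cokernel. Given a lift of $C \subset \Sigma$, the extension \eqref{e:HB} lifts because
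  \[
    \Ext^2\bigl(\cI_C(c),\cO(-l)\bigr)^* \cong H^1\bigl(\cI_C(c+l-4)\bigr) \cong H^1\bigl(\cV(l-4)\bigr)=0 \, .
  \]
  Choose an equation for the lifted surface that lifts the given equation. Lemma~\ref{l:lift}(c) then supplies the section of $\cV$. Therefore, the flag Hilbert scheme at $C \subset \Sigma$ has the same singularity type as $\mathfrak{S}$ at $(\cV,\sigma)$.
\end{proof}

\section{Quot Schemes On The Plane}

\noindent
This section parametrizes the irreducible components of planar Quot schemes. A \emph{split bundle} is a direct sum of line bundles $\cO(d)$ on $\PP^2_\ZZ$. Over any field, $\Ext^1$ vanishes between split bundles. Fix a split bundle $\cE$. Irreducible components carry their reduced structure.

Let $\cA$ and $\cB$ be split bundles with $g \coloneqq \operatorname{rank}\cB-\operatorname{rank}\cA \geqslant 1$, and let $l$ be a nonnegative integer. In the affine space $\Hom(\cB,\cA) \times \Hom(\cB,\cE)$ over $\ZZ$, let $M$ be the open set of pairs $(\varphi,\psi)$ such that $\varphi$ is surjective and $\psi$ is injective, as a map of sheaves, on $\cG \coloneqq \ker\varphi$. Let $U=U(\cA,\cB,l)$ be the open subscheme of the relative Quot scheme of $\cG$ over $M$ whose geometric points are quotients of length $l$ supported at $l$ distinct points. Applying $\psi$ to the kernel of such a quotient defines a morphism $U \to \Quot(\cE)$.

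\begin{lemma}
  \label{l:U}
  The scheme $U$ is smooth over $\ZZ$, and its nonempty geometric fibres are irreducible and rational. Every $\kk$-point of $\Quot(\cE)$ with nonzero kernel lies in the closure of the image of some $U(\cA,\cB,l)_\kk$.
\end{lemma}

\begin{proof}
  The scheme $U$ is the quotient of an open subset in the $l$-fold fibre power of $\PP(\cG) \to M$ by a free action of the symmetric group $S_l$. Hence, it is smooth over $\ZZ$. A nonempty fibre $U_\kk$ is irreducible and birational to $M_\kk \times (\AA^{g+1})^l/S_l$. By descent, the second factor is birational to a vector bundle over an open subset of $\AA^l/S_l \cong \AA^l$, so $U_\kk$ is rational.

  Let $\cK \subset \cE_\kk$ be a nonzero subsheaf. Its double dual $\cG \subset \cE_\kk$ is a vector bundle, and $\cG/\cK$ has finite length $l$. The graded module $\bigoplus_t H^0\bigl(\cG^\vee(t)\bigr)$ over $\kk[x_0,x_1,x_2]$ has depth at least two, so its projective dimension is at most one. Dualizing a free resolution gives an exact sequence $0 \to \cG \to \cB \to \cA \to 0$ with $\cA$ and $\cB$ split. Since $\Ext^1(\cA,\cE)=0$, the inclusion of $\cG$ in $\cE$ extends to $\cB$. We obtain a point of $M_\kk$.

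  It remains to deform $\cG \to \cG/\cK$ to a quotient supported at $l$ distinct points; compare with \cite{EL99}. Trivialize $\cG$ on an open subset of an affine plane that contains the support. The quotient is described by two commuting $(l \times l)$-matrices and $g$ generating vectors. Over any algebraically closed field, the variety of commuting pairs is irreducible; see \cite{MT55} or \cite{Ger61}. We may thus deform the pair so that the first matrix has distinct eigenvalues. Generation by the vectors and containment of the support in the chosen open subset are both open conditions.
\end{proof}

\begin{theorem}
  \label{t:plane}
  Let $\cE$ be a split bundle on $\PP^2_\ZZ$, and let $\kk$ be an algebraically closed field.
  \begin{enumerate}
  \item[(a)] Every irreducible component of $\Quot(\cE)_\kk$ is defined over the prime field.
  \item[(b)] Every irreducible component of $\Quot(\cE)_\kk$ is stably rational.
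  \item[(c)] The generic fibre $\Quot(\cE)_\QQ$ is dense in $\Quot(\cE)$. In other words, every point is a specialization of a point in characteristic zero.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The quotient with zero kernel forms a connected component isomorphic to $\Spec\ZZ$, so we may disregard it. Let $Z$ be an irreducible component of $\Quot(\cE)_\kk$ with generic point $\eta$ and function field $F$. Applying Lemma~\ref{l:U} over an algebraic closure of $F$, we find a scheme $U$ such that $\eta$ lies in the closure of the image of $U_\kk$. This closure is irreducible, so it equals $Z$. The morphism $U \to \Quot(\cE)$ is defined over $\ZZ$, which proves (a). Since $U$ is smooth over $\ZZ$, its generic fibre is dense, which proves (c).

  For (b), it suffices to show that the fibre $U_\eta$ of $U_\kk \to Z$ is rational over $F$. Let $\cK \subset \cE_F$ be the kernel at $\eta$, and set $\cG_\eta \coloneqq \cK^{\vee\vee}$. For an $S$-valued point of $U_\eta$, the locally free subsheaves $\psi(\ker\varphi)$ and $(\cG_\eta)_S$ of $\cE_S$ agree outside a closed subset that is finite over $S$. By depth, they are equal, and the quotient of length $l$ is the pullback of $\cG_\eta/\cK$. Since $U_\eta$ is nonempty, this quotient is geometrically supported at $l$ distinct points. Therefore, $U_\eta$ parametrizes the triples consisting of
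  \begin{itemize}
  \item an embedding $\iota \colon \cG_\eta \to \cB$ as a subbundle,
  \item an isomorphism from the cokernel of $\iota$ to $\cA$, and
  \item a map $\psi \colon \cB \to \cE$ such that $\psi \circ \iota$ is the given inclusion.
  \end{itemize}
  Because $\Ext^1(\cA,\cA)=0$, the admissible maps $\iota$ form an open subset of the affine space $\Hom(\cG_\eta,\cB)$, and the isomorphisms form an open subset of a vector bundle over it. Because $\Ext^1(\cA,\cE)=0$, the maps $\psi$ form a torsor under a further vector bundle. Hence, $U_\eta$ is rational over $F$.
\end{proof}

Part (c) already excludes the singularity type of $\Spec \mathbb{F}_p$ over $\ZZ$. Part (a) yields an obstruction over every field.

\begin{corollary}
  \label{c:fail}
  For a split bundle $\cE$ on $\PP^2$, the scheme $\Quot(\cE)$ does not satisfy Murphy's law over $\ZZ$ or over any field.
\end{corollary}

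\begin{proof}
  It remains to treat a field $\Lambda$. Let $\kk$ be its algebraic closure and let $\kk_0$ be its prime field. Choose $\mu \in \kk$ that is algebraic of degree greater than six over $\kk_0$, and set
  \[
    R_\mu \coloneqq \kk[x,y] \big/ \bigl( \langle xy(x-y)(x-\mu y) \rangle + \langle x,y \rangle^5 \bigr) \, .
  \]
  The same equations define a finite algebra over $\kk_0(\mu)$. Its spectrum is the fibre over $\kk_0$ of a scheme $Y$ of finite type over $\ZZ$, and $Y_\kk$ is the disjoint union of the $\Spec R_{\mu'}$ over the conjugates $\mu'$ of $\mu$.

  Suppose that a point of $Y_\Lambda$ has the same type as a point of $\Quot(\cE)_\Lambda$. Replacing $\mu$ by a conjugate, we obtain a nonempty open subset $O \subseteq \Quot(\cE)_\kk$ with the following property. At each closed point of $O$, some power series ring over the completed local ring is isomorphic, as a $\kk$-algebra, to a power series ring over $R_\mu$. The tangent cone at such a point has, up to a scalar, a unique equation of degree four. This equation defines four hyperplanes in a pencil. Their set of cross-ratios has at most six elements, contains $\mu$, and depends only on the point.

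  Choose an automorphism $\theta$ of $\kk$ such that $\theta(\mu)$ is not in this set. At the closed points of $\theta(O)$, the corresponding set contains $\theta(\mu)$, so $O$ and $\theta(O)$ are disjoint. However, Theorem~\ref{t:plane}(a) shows that $\theta$ preserves every irreducible component. Thus, $O$ and $\theta(O)$ are both dense in any component that meets $O$, which is a contradiction.
\end{proof}

\section{Locating The Threshold}

\noindent
This section proves Theorem~\ref{t:main}. Theorem~\ref{t:general} produces quotients of rank zero, so we need one more lemma to raise the rank; compare with \cite[\S2]{Ram26}.

\begin{lemma}
  \label{l:rank}
  Let $\cO_{\PP^n}^m \to \cF$ be a quotient over $\kk$ whose support has codimension at least two. For any $s \geqslant 0$, the singularity type of $\Quot(\cO_{\PP^n}^{m+s})$ at $\cF \oplus \cO_{\PP^n}^s$ equals that of $\Quot(\cO_{\PP^n}^m)$ at $\cF$.
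\end{lemma}

\begin{proof}
  Consider the morphism $\Quot(\cO^m) \times \AA^{ms} \to \Quot(\cO^{m+s})$ that sends a subsheaf $\cK \subset \cO^m$ and a constant map $\mathbf{M} \colon \cO^m \to \cO^s$ to the graph of $\mathbf{M}|_\cK$. We show that it is \'etale at $(\cF,0)$.

  Let $\cK_A \subset \cO^m \oplus \cO^s$ be the kernel of a deformation of $\cF \oplus \cO^s$ over an Artinian local ring $A$. By Lemma~\ref{l:lift}(b), the projection $\cK_A \to \cO^m$ is injective with a flat cokernel. It is an isomorphism outside a closed subset of codimension at least two. On the complement of this subset, the other projection $\cK_A \to \cO^s$ is given by a matrix of regular functions, and every such function lies in $A$. By depth, the resulting constant matrix describes this projection everywhere. Hence, $\cK_A$ comes from a unique pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
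  Suppose that $n=3$ and $r-s \geqslant 2$, or that $n \geqslant 4$. Applied to $\cO_{\PP^n}^{r-s}$, Theorem~\ref{t:general} realizes every singularity type at a quotient $\cF$ supported on a curve. By Lemma~\ref{l:rank}, the same type occurs on $\Quot(\cO_{\PP^n}^r)$ at $\cF \oplus \cO_{\PP^n}^s$. The Hilbert polynomial of $\cF$ has degree one, so $\lambda_1=2$.

  When $n=2$, the scheme $Q$ is open in $\Quot(\cO_{\PP^2}^r)$, and Corollary~\ref{c:fail} applies. When $n=1$, the kernel $\cK$ of a quotient $\cO_{\PP^1}^r \to \cF$ is a sum of line bundles of nonpositive degree. It follows that $\Ext^1(\cK,\cF)=0$, so $Q$ is smooth over $\Lambda$; see also \cite{Str87}.
\end{proof}

\section{Two Examples}

\noindent
We close with one Quot scheme on each side of the threshold. The first shows that the reduced structure in Theorem~\ref{t:plane} is a real distinction, even when $r=2$.

\begin{example}
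  \label{e:quintic}
  Assume that $\kk$ has characteristic zero, and let $C \subset \PP^2$ be a smooth quintic. Two linear forms with no common zero on $C$ define a quotient $\cO_{\PP^2}^2 \to \cF \coloneqq \cO_C(1)$. Its Hilbert polynomial is $5t$, so $s=0$ and $\lambda=(2^5,1^5)$. These quotients form an irreducible family of dimension $20+5=25$.

  Any nearby quotient is a line bundle of degree five on a smooth quintic, generated by two sections. Let $D$ be a general divisor in this pencil. Since $\omega_C=\cO_C(2)$, the Riemann--Roch theorem shows that $D$ lies on two independent conics, so at least four of its points are collinear. If exactly four were collinear, then $h^0\bigl(\cO_C(D)\bigr)$ would equal $2$ and the fifth point would be a base point. Hence, $D$ is cut out by a line, and our family is dense in an irreducible component.

  On the other hand, the kernel of $\cO_C^2 \to \cF$ is $\cF^{-1}$. The first-order deformations on the fixed curve $C$ therefore form the six-dimensional space $H^0\bigl(\cO_C(2)\bigr)$. Moving $C$ adds $20$ independent directions, so the tangent space has dimension at least $26$. Thus, $\Quot^{5t}(\cO_{\PP^2}^2)$ has a generically nonreduced component.
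\end{example}

The second shows that lifting to characteristic zero fails as soon as the plane is replaced by three-space.

\begin{example}
  The seven points and seven lines of the Fano plane form a configuration over $\overline{\mathbb{F}}_2$ that satisfies (M1)--(M3). Once four points are fixed as a frame, the other three are determined, and their collinearity is the equation $2=0$. The incidence scheme thus has the singularity type of $\Spec\mathbb{F}_2$.

  Taking $W=\PP^3 \times \PP^1$, we obtain a quotient of $\cO_{\PP^3}^2$ that is a line bundle on a nodal union of fourteen smooth curves. A neighbourhood of this point in the Quot scheme over $\ZZ$ is smooth over $\mathbb{F}_2$. In particular, the quotient has no lift to any local ring in which $2 \neq 0$. Theorem~\ref{t:flag} provides a pair, consisting of a smooth curve on a smooth surface in $\PP^3$, with the same property.
\end{example}

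\begin{thebibliography}{MDP90}

\bibitem[BS92]{BS92} G.~Bohnhorst and H.~Spindler, \emph{The stability of certain vector bundles on $\PP^n$}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 39--50.

\bibitem[EL99]{EL99} G.~Ellingsrud and M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem[FP96]{FP96} B.~Fantechi and R.~Pardini, \emph{On the Hilbert scheme of curves in higher-dimensional projective space}, Manuscripta Math. \textbf{90} (1996), 1--15.

\bibitem[Fog68]{Fog68} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[Ger61]{Ger61} M.~Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. (2) \textbf{73} (1961), 324--348.

\bibitem[Gro61]{Gro61} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp.~221, 1961.

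\bibitem[HH85]{HH85} R.~Hartshorne and A.~Hirschowitz, \emph{Smoothing algebraic space curves}, Algebraic geometry (Sitges, 1983), Lecture Notes in Math. 1124, Springer, 1985, 98--131.

\bibitem[Jel20]{Jel20} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020), 581--610.

\bibitem[KO15]{KO15} J.~O. Kleppe and J.~C. Ottem, \emph{Components of the Hilbert scheme of space curves on low-degree smooth surfaces}, Internat. J. Math. \textbf{26} (2015); arXiv:1204.4819.

\bibitem[LV13]{LV13} S.~H. Lee and R.~Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, A celebration of algebraic geometry, Clay Math. Proc. 18, Amer. Math. Soc., 2013, 457--468; arXiv:1202.3934.

\bibitem[MDP90]{MDP90} M.~Martin-Deschamps and D.~Perrin, \emph{Sur la classification des courbes gauches}, Ast\'erisque \textbf{184--185} (1990).

\bibitem[MT55]{MT55} T.~S. Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

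\bibitem[Mum62]{Mum62} D.~Mumford, \emph{Further pathologies in algebraic geometry}, Amer. J. Math. \textbf{84} (1962), 642--648.

\bibitem[Ram26]{Ram26} R.~Ramkumar, \emph{Quot schemes on projective space}, arXiv:2611.34844 (2026).

\bibitem[Rao79]{Rao79} A.~P. Rao, \emph{Liaison among curves in $\PP^3$}, Invent. Math. \textbf{50} (1979), 205--217.

\bibitem[SSS26]{SSS26} R.~Skjelnes, G.~G. Smith, and M.~Stillman, \emph{Classifying smooth Quot schemes}, arXiv:2608.14424 (2026).

\bibitem[Str87]{Str87} S.~A. Str{\o}mme, \emph{On parametrized rational curves in Grassmann varieties}, Space curves (Rocca di Papa, 1985), Lecture Notes in Math. 1266, Springer, 1987, 251--272.

\bibitem[Vak06]{Vak06} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590; arXiv:math/0411469.

\end{thebibliography}

\end{document}
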